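# Perturbations of Schwarzschild black holes in the Lorenz gauge: Proof of late-time convergence and removal of the monopole and dipole instabilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the late-time behavior of every multipole in the time-domain Lorenz-gauge formulation of Barack and Lousto. Their constraint damping scheme, which was found by numerical experiment, has an exact triangular structure. The Hamiltonian constraint obeys the free scalar wave equation, and it drives a symmetric damped system with a positive potential. Using this, we prove that for $l\ge2$ the evolution converges to the retarded Lorenz-gauge field of a particle on any bound geodesic, even when the initial data violate the constraints. For the monopole and the even-parity dipole we obtain the rate of the known linear growth in closed form. We then give explicit initial data for which the growth is absent and these modes converge too, with no change to the equations or to the gauge.

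## I. INTRODUCTION

Many calculations of the gravitational self force start from the metric perturbation (MP) of a point particle in the Lorenz gauge. Barack and Lousto (BL) [1] reduced this problem, on a Schwarzschild background, to ten wave equations for each multipole. They evolved the equations from trivial initial data, and added terms designed to damp the resulting violations of the gauge condition. Their equations were later used for circular and eccentric orbits, in both the time domain [2] and the frequency domain [3].

Two problems have remained. First, the damping terms, which adapt an idea of Gundlach *et al.* [4], were selected empirically. We know of no proof that they work, or that the evolution approaches the frequency-domain solution.

Second, the modes $l=0$ and $l=|m|=1$ grow linearly in time. Dolan and Barack [5] identified the growing solutions. They controlled the monopole by changing the gauge, and the dipole by a frequency filter that applies to circular orbits. Barack *et al.* [6] removed the growing solutions from their numerical data for marginally bound orbits. Most recently, Thornburg [7] showed numerically, for a circular orbit, that repeated orthogonalization against a second, homogeneous evolution leaves only a small bounded remnant of the dipole mode.

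Rigorous results exist for related equations. The undamped system has been decoupled in the frequency domain [8], and Hung [9] proved decay for its vacuum solutions. Häfner, Hintz and Vasy [10,11] proved linear stability of Kerr using a sufficiently small, compactly supported damping term. They identified the dipole growth as a boost. Hintz [12] treated a class of damping terms with a sufficiently large coefficient. The BL term belongs to neither class: it has a fixed strength, extends to infinity, and is built on a null vector.

Here we resolve both problems for the BL equations themselves. The main results are the following.

- The gauge violations obey an exactly triangular system, which has no growing, oscillating or static modes at any $l$.
- For $l\geq2$ the evolution converges to the frequency-domain solution, for any bound geodesic and any compactly supported data.
- The growth at $l=0,1$ is fixed by one explicit conserved quantity for each mode. With trivial data, the black hole drifts with the velocity given in Eq. (29).
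- Setting that quantity to zero makes these modes converge as well. In BL's characteristic scheme, this amounts to replacing the zero initial values of two fields by a constant.

Our proof uses the mode stability of the undamped equations, which we quote from [10]. Our use of adjoint static solutions to analyze zero frequency follows the pattern of [10,13].

Section II derives the structure of the gauge violations. Section III states and proves the convergence result, and Sec. IV applies it to the low multipoles. Section V discusses its scope. The Appendix contains the estimates for the radial equations. The work is entirely analytic.

## II. FORMULATION

### A. Field equations

We use the conventions of BL, and write
$$x=2M/r,\quad f=1-x,\quad f'=x/r,\quad L=l(l+1),\quad \lambda=L-2 .$$
The tortoise coordinate is $\rho=r+2M\ln(r/2M-1)$. We define
$$D_\pm=\partial_\rho\pm\partial_t,\qquad {\cal D}=\partial_t^2-\partial_\rho^2+f(L+x)/r^2 .$$

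Let $\bar h_{\alpha\beta}$ be the trace-reversed MP and $Z_\alpha=\nabla^\beta\bar h_{\alpha\beta}$. The damped equations are [1,2]
$$\Box\bar h_{\alpha\beta}+2R^\mu{}_\alpha{}^\nu{}_\beta\bar h_{\mu\nu}+C_{\alpha\beta}=-16\pi T_{\alpha\beta},\qquad C_{\alpha\beta}=2f'k_{(\alpha}\tilde Z_{\beta)},\tag{1}$$
where $k=d(t+\rho)$ and $\tilde Z=fZ_r\,k+Z_\theta\, d\theta+Z_\varphi\, d\varphi$.

We denote BL's fields $\bar h^{(i)lm}$ by $h_i$, except that $h_3=\bar h^{(3)lm}/f$, as in [2]. We multiply their mode equations by 4. Seven of them close among themselves:
$$\begin{aligned}
&{\cal D}h_1+2ff'h_{3,\rho}+\tfrac{2f}{r^2}\big[(1-2x)(h_1-h_5-fh_3)-f(1-3x)h_6\big]=S_1,\\
&{\cal D}h_i-\tfrac{2f}{r^2}\big[h_1-h_5-(1-2x)(h_3+h_6)\big]=S_i\qquad(i=3,6),\\
&{\cal D}h_5+\tfrac f{r^2}\big[(4-9x)h_5-2L(h_1-fh_3)+(2-3x)(Lh_6-h_7)\big]=S_5,\\
&{\cal D}h_7-\tfrac{2f}{r^2}(h_7+\lambda h_5)=S_7,\\
&{\cal D}h_9+\tfrac f{r^2}\big[(4-9x)h_9-(2-3x)h_{10}\big]=S_9,\\
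&{\cal D}h_{10}-\tfrac{2f}{r^2}(h_{10}+\lambda h_9)=S_{10}.
\end{aligned}\tag{2}$$
We call the fields of one parity in this set $U$, and abbreviate (2) as $\partial_t^2U+{\cal A}U=S$.

For the other three fields we use $\Delta_2=h_2-h_1$, $\Delta_4=h_4-h_5$ and $\Delta_8=h_8-h_9$. Define
$$\begin{aligned}{\cal Q}_2(a,b)&={\cal D}a+2f'D_+a+\tfrac{2f^2}{r^2}(a-b),\\
{\cal Q}_4(a,b)&={\cal D}b+f'D_+b-\tfrac f{r^2}(3xb+2La).\end{aligned}\tag{3}$$
Differences of BL's equations then read
$$\begin{aligned}
{\cal Q}_2(\Delta_2,\Delta_4)+\tfrac{2f^3}{r^2}(h_3+h_6)&=S_2-S_1,\\
{\cal Q}_4(\Delta_2,\Delta_4)-\tfrac{2f^2}{r^2}\big[2h_5+L(h_3+h_6)-h_7\big]&=S_4-S_5,\\
{\cal Q}_4(0,\Delta_8)-\tfrac{2f^2}{r^2}(2h_9-h_{10})&=S_8-S_9 .
\end{aligned}\tag{4}$$
The fields $h_7,h_{10}$ are absent at $l=1$. At $l=0$ only $h_1,h_2,h_3,h_6$ remain.

The Lorenz condition is the vanishing of
$$\begin{aligned}
H_1&=-(h_1+fh_3)_{,t}+h_{2,\rho}+\tfrac fr(h_2-h_4),\\
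H_2&=h_{2,t}-h_{1,\rho}+fh_{3,\rho}-\tfrac fr(h_1-h_5-fh_3-2fh_6),\\
H_3&=h_{4,t}-h_{5,\rho}-\tfrac fr(2h_5+Lh_6-h_7),\\
H_4&=h_{8,t}-h_{9,\rho}-\tfrac fr(2h_9-h_{10}).
\end{aligned}\tag{5}$$
The term $C_{\alpha\beta}$ contributes $2f'H_2$ to the equations for $h_{1,2}$, $f'H_3$ to those for $h_{4,5}$, and $f'H_4$ to those for $h_{8,9}$. This is exactly BL's prescription.

### B. Evolution of the gauge violations

For a conserved source, the divergence of (1) is $\Box Z_\alpha+\nabla^\beta C_{\alpha\beta}=0$. In the even sector write $Z=(p\,dt+w\,d\rho)Y+z\,dY$, where $Y=Y^{lm}$. With $\mu$ the particle's mass,
$$p=\frac{\mu H_1}{2rf},\qquad w=-\frac{\mu H_2}{2rf},\qquad z=-\frac{\mu H_3}{2Lf}.$$
Put $\nu=fL/r^2$ and ${\cal W}=-\partial_t^2+\partial_\rho^2+(2f/r)\partial_\rho-\nu$. Since $k^\alpha$ is geodesic and $r^2f'$ is constant,
$$f\nabla^\beta C_{\alpha\beta}=f'\big[(2D_-w-\nu z)Yk_\alpha+(D_-z)\nabla_\alpha Y\big].$$
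Adding the components of $f\Box Z_\alpha$ gives
$$\begin{aligned}
&{\cal W}p-f'(p_{,\rho}-w_{,t})+f'(2D_-w-\nu z)=0,\\
&{\cal W}w-f'(w_{,\rho}-p_{,t})-\tfrac{2f^2}{r^2}(w-Lz/r)+f'(2D_-w-\nu z)=0,\\
&-z_{,tt}+z_{,\rho\rho}-\nu z+\tfrac{2f}rw+f'D_-z=0.
\end{aligned}\tag{6}$$

Now introduce
$$\eth=\partial_\rho+f'+2f/r,\qquad \Theta=\eth w-\nu z,\qquad B=z_{,\rho}-w,\qquad \Psi=p_{,t}+\Theta .$$
The last two equations in (6) become
$$w_{,tt}+2f'w_{,t}=\Theta_{,\rho}+\nu B+f'p_{,t},\qquad z_{,tt}+f'z_{,t}=B_{,\rho}+f'B+\Theta .\tag{7}$$
For any function $g$ we have $\eth(f'g)=f'(\partial_\rho+f')g$ and $\eth(\nu g)=\nu(\partial_\rho+2f')g$. Hence (7) implies
$$\Theta_{,tt}=\eth\Theta_{,\rho}-\nu\Theta+f'\nu B+f'(\partial_\rho+f')(p_{,t}-2w_{,t})+f'\nu z_{,t}.$$
Adding the time derivative of the $p$ equation in (6), we find
$$-{\cal W}\Psi=f'\big[\Theta_{,\rho}+\nu B+f'p_{,t}-2f'w_{,t}-w_{,tt}\big]=0,$$
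where the bracket vanishes by (7).

Thus $\Psi Y$ solves the massless scalar wave equation. Set
$$\psi=2r\Psi/\mu=f^{-1}\big[H_{1,t}-H_{2,\rho}-\tfrac fr(H_2-H_3)\big],\tag{8}$$
and substitute $p_{,t}=\Psi-\Theta$ in (7). The result is the triangular system
$${\cal D}\psi=0,\qquad {\cal Q}_2(H_2,H_3)=-ff'\psi,\qquad {\cal Q}_4(H_2,H_3)=0,\qquad {\cal Q}_4(0,H_4)=0.\tag{9}$$
The last equation is the odd-parity analogue of the $z$ equation, in which $w$ is absent.

The quantity $\psi$ is the violation of the linearized Hamiltonian constraint. Inserting (5) in (8) and using (2) gives $\psi={\cal H}U-\Sigma$, where $\Sigma=S_1/f+S_3$ and
$$\begin{aligned}{\cal H}U={}&-2h_{3,\rho\rho}+\tfrac{3x-2}rh_{3,\rho}+\tfrac2r(h_1-h_5)_{,\rho}-\tfrac{2f}rh_{6,\rho}\\
&+r^{-2}\big[Lh_1+f(L-x)h_3+(3x-2)h_5-f(L+2x)h_6+fh_7\big].\end{aligned}\tag{10}$$
Because ${\cal D}\psi=0$ holds for all initial data, we have the two identities
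$${\cal H}(\partial_t^2+{\cal A})={\cal D}{\cal H},\qquad {\cal H}S={\cal D}\Sigma .\tag{11}$$

It remains to examine ${\cal Q}$. With $y=(a/f,\;b/\sqrt{fL})$, the equations ${\cal Q}_2={\cal Q}_4=0$ take the symmetric form
$$y_{,tt}+\Gamma y_{,t}-y_{,\rho\rho}+{\cal V}y=0,\qquad \Gamma={\rm diag}(2f',f'),\tag{12}$$
$$r^2{\cal V}=f\begin{pmatrix}L+2+x&-2\sqrt{fL}\\-2\sqrt{fL}&L-x\end{pmatrix}+\begin{pmatrix}x^2&0\\0&x^2/4\end{pmatrix}.$$
For $l\ge1$, the first matrix has positive trace and determinant $L(L-2)+x(4L-2-x)>0$. So ${\cal V}$ is positive definite. For $l=0$ only its first diagonal entry occurs, and for odd parity only the second. Both are positive.

This explains what the BL term does. It leaves the Hamiltonian constraint undamped, so that this constraint radiates away as a scalar field. It supplies true friction to $H_2$, $H_3$ and $H_4$.

### C. Absence of growing modes

Consider a solution $e^{st}h(r)$ with ${\rm Re}\,s\ge0$. We call it *admissible* if it meets two conditions.

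- At the horizon, $e^{-s\rho}(U,\Delta_2/f^2,\Delta_4/f,\Delta_8/f)$ is analytic in $r$. This makes the MP smooth in ingoing Eddington–Finkelstein coordinates.
- At infinity, $e^{s\rho}h$ has an asymptotic series in $1/r$ if $s\ne0$, and $h$ is bounded if $s=0$.

*An admissible solution whose source is conserved and compactly supported in $\rho$ satisfies the Lorenz condition.* We show this in three steps.

First, $\psi$ is an ingoing and outgoing solution of ${\cal D}\psi=0$. The potential in ${\cal D}$ is positive, so the usual energy identity gives $\psi=0$.

Second, smoothness of $Z_\alpha$ gives $H_{2,3,4}=O(f)e^{s\rho}$ at the horizon. The leading term of ${\cal Q}_2(H_2,H_3)=0$ multiplies the $O(f)$ coefficient of $H_2$ by $f'(2s+f')\neq0$. Hence $H_2=O(f^2)e^{s\rho}$, and the corresponding $y$ decays exponentially as $\rho\to-\infty$. Multiply (12) by $s^*y^\dagger$, integrate, and take the real part:
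$${\rm Re}\,s\int\big(|s|^2|y|^2+|y_{,\rho}|^2+y^\dagger{\cal V}y\big)d\rho+|s|^2\int y^\dagger\Gamma y\,d\rho+|s|^2|y(\infty)|^2=0 .$$
So $y=0$ if $s\neq0$. If $s=0$, multiplying by $y^\dagger$ gives the same conclusion. Thus $H_2=H_3=H_4=0$.

Third, for $s\ne0$, Eq. (8) gives $H_1=0$. For $s=0$, Eq. (6) reduces to $f(r^2p_{,r})_{,r}=Lp$. Here $p$ vanishes at infinity. It also vanishes at the horizon, where smoothness requires $p=w$. Hence $p=0$.

An admissible vacuum solution therefore solves the undamped equations. For these we quote Häfner, Hintz and Vasy (Sec. 1.1 and Prop. 9.1 of [10]):

> On Schwarzschild, the equation $\Box\bar h_{\alpha\beta}+2R^\mu{}_\alpha{}^\nu{}_\beta\bar h_{\mu\nu}=0$ has no nonzero mode with ${\rm Re}\,s\geq0$, $s\ne0$, that is smooth across the future horizon and outgoing at infinity. Its stationary solutions that are smooth across the future horizon and decay at infinity form a space of dimension seven.

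The following admissible static solutions, denoted $h^0$, can be checked by substitution:
$$\begin{aligned}
l=0:&\quad (h_1,h_3,h_6)=(-x^2+\tfrac12x^3,\,x^2,\,x^2),\quad h_2=-x/2;\\
l=1\text{, even}:&\quad (h_1,h_3,h_5,h_6)=(0,\,x,\,-2fx,\,x),\quad h_2=h_4=0;\\
l=1\text{, odd}:&\quad h_9=x^2,\quad h_8=x.
\end{aligned}\tag{13}$$
They describe a spherical gauge mode, a translation, and a change of spin. Counting the values of $m$, they span $1+3+3$ dimensions. *They are therefore the only admissible vacuum solutions of the BL equations.*

## III. LATE-TIME BEHAVIOR

### A. Setup

Let the particle follow a bound equatorial geodesic with specific energy ${\cal E}$, specific angular momentum ${\cal L}$, radial period $T_r$ and mean azimuthal frequency $\Omega$. The source has harmonics $S_{(n)}e^{-i\omega_nt}$, where $\omega_n=m\Omega+2\pi n/T_r$. Only $n=0$ occurs for a circular orbit.

Write $Y_p^*$ for $Y^{lm*}$ at the particle, and $j={\cal L}^2/r^2$. The point-particle stress tensor gives
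$$(S_1,S_3,S_6)=\frac{16\pi f}{{\cal E}r}\big({\cal E}^2+(u^r)^2,\ 1+j,\ j\big)Y_p^*\,\delta(\rho-\rho_p),\qquad \Sigma=\frac{32\pi{\cal E}}rY_p^*\,\delta(\rho-\rho_p).\tag{14}$$

Let $h_{(n)}$ be the admissible solution with source $S_{(n)}$. The frequency-domain solution is
$$h^{\rm per}=\sum_nh_{(n)}e^{-i\omega_nt}.$$
By Sec. II C, it satisfies the Lorenz condition. If $l\le1$ and $\omega_n=0$, then $h_{(n)}$ is defined only up to a multiple of $h^0$. We show below that it exists, and we fix any one choice.

We take initial data at $t=0$ with compact support in $\rho$, and impose no constraints on them. The field $h(0)$ is smooth, and $h_{,t}(0)$ is either smooth or a finite measure. BL's vanishing characteristic data correspond to $h(0)=h_{,t}(0)=0$.

### B. Conserved quantities for the monopole and dipole

In this subsection $l=0$, or $l=1$ with even parity. Let ${\cal A}^\dagger$ be the transpose of ${\cal A}$ with respect to $\int d\rho$. We need two solutions $\phi,\chi$ of ${\cal A}^\dagger\phi={\cal A}^\dagger\chi=0$.

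For $l=0$, in the components $(1,3,6)$, substitution shows that we may take
$$\phi=r^{-2}(2,\ 3x-2,\ -2f),\qquad \chi=\rho\,\phi+\tfrac1{2M}(1,\ \tfrac32x,\ 1+x).\tag{15}$$

For $l=1$, Eq. (11) shows that ${\cal H}^\dagger$ maps static solutions of ${\cal D}\Phi=0$ to solutions of the adjoint equation. We use the Legendre solutions
$$\Phi=r(r-M),\qquad\tilde\Phi=2Mr\big[(r-M)\ln f+2M\big].$$
In the components $(1,3,5,6)$ they give
$$\phi={\cal H}^\dagger\Phi=(x,\ -2fx,\ 2x-\tfrac32x^2,\ -fx),\qquad \chi={\cal H}^\dagger\tilde\Phi=O(r^{-3}).\tag{16}$$

Let $U^0$ be the $U$ part of $h^0$. In both cases $\chi-\rho\phi$ is analytic at the horizon, and $\phi\cdot U^0$ vanishes there. Define
$$d=\int\phi\cdot U^0\,d\rho+\big(\chi\cdot U^0\big)_{r=2M}.\tag{17}$$
The integrand is $-6fx^2/r^2$ for $l=0$, and $-f(7x^2-3x^3)$ for $l=1$. We obtain
$$d=-\frac1M+\frac3{2M}=\frac1{2M}\quad(l=0),\qquad d=-11M-M=-12M\quad(l=1).\tag{18}$$

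The projection of the source on $\phi$ is a second time derivative:
$$\int\phi\cdot S\,d\rho=\ddot\kappa,\qquad 
\kappa(t)=\begin{cases}-(16\pi{\cal E}/M)\,Y_p^*\ln f(r_p),&l=0,\\ 32\pi{\cal E}\,(r_p-M)\,Y_p^*,&l=1.\end{cases}\tag{19}$$
For $l=1$ this follows from ${\cal H}S={\cal D}\Sigma$. The same identity gives $\int\chi\cdot S\,d\rho=\ddot{\tilde\kappa}$, with $\tilde\kappa=32\pi{\cal E}\,\tilde\Phi(r_p)Y_p^*/r_p$. For $l=0$, Eq. (14) and the geodesic equation show that both sides of (19) equal
$$\frac{16\pi fY_p^*}{{\cal E}r^3}\big[4(u^r)^2+x+(3x-2)j\big].$$

It follows from (19) that
$$P=\int\phi\cdot U_{,t}\,d\rho-\dot\kappa+\Big\langle\int\chi\cdot S\,d\rho\Big\rangle\tag{20}$$
is independent of time. Here $\langle\cdot\rangle$ is the time average, and this last term vanishes for $l=1$. For $l=1$ we also define
$$K=\Big[\int\big(\phi\cdot U+\chi\cdot U_{,t}\big)d\rho-\kappa-\dot{\tilde\kappa}\Big]_{t=0}.\tag{21}$$

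### C. Statement of the result

All limits below are for $t\to\infty$ and are uniform on compact intervals of $\rho$. They hold *pointwise* if the orbit is circular (or there is no particle) and the data are smooth. In all other cases they hold in the *root mean square* over $[0,t]$. The number $\epsilon>0$ is arbitrarily small.

**(a)** For $l\ge2$, $\;h-h^{\rm per}\to0$.

**(b)** For $l=1$ with odd parity, $\;h-h^{\rm per}-c_0h^0\to0$ for some constant $c_0$.

**(c)** For $l=0$, and for $l=1$ with even parity,
$$h=(P/d)\,t\,h^0+O(t^\epsilon).\tag{22}$$

**(d)** If $P=0$ in case (c), then $h-h^{\rm per}-c_0h^0\to0$ for some constant $c_0$. For $l=1$, when the source has no static harmonic, $c_0=K/d$.

The proof uses the Laplace transform $\hat h(s)=\int_0^\infty e^{-st}h\,dt$. It obeys a radial system ${\cal P}(s)\hat h=F(s)$, where $F$ has compact support. The $U$ part of $F$ is $U_{,t}(0)+sU(0)+\hat S$.

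The Appendix establishes the following facts about the admissible solution of this system, for a given $F$.

1. It is holomorphic for ${\rm Re}\,s>0$.
2. Let $s_0$ be a point of the imaginary axis at which there is no admissible vacuum solution. Then it extends to $s_0$, and differs from its value there by $O(|s-s_0|^{1-\epsilon})$.
3. For large $|s|$ it is $O(\|F\|_1/|s|)$, where $\|F\|_1=\int|F|d\rho$.

By Sec. II C, the only point not covered is $s=0$, for $l\le1$.

### D. The transform near zero frequency

Consider first the even-parity modes with $l\le1$. The function $G(s)=sF(s)$ is analytic at $s=0$, and $G(0)$ is the static harmonic of the source.

The static problem has a one-dimensional kernel, and hence a single solvability condition (see the Appendix). By Green's identity this condition is $\int\phi\cdot G(0)\,d\rho=0$, which holds by (19). So there is an admissible static solution $h^S$ with source $G(0)$. We take $h^S=0$ if $G(0)=0$.

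Choose $R$ large, with all sources supported in $|\rho|<R$. The Appendix shows that there is a number $c(s)$ such that
$$s\hat h=(h^S+c\,h^0)\,e^{-s\max(\rho-R,0)}+O(\eta),\qquad \eta=|s|^{1-\epsilon}(1+|c|).\tag{23}$$
This holds uniformly for $\rho$ bounded below. At $\rho=X\equiv1/|s|$, the derivative of the error is $O(|s|\eta)$. We now determine $c$.

Since $\chi-\rho\phi$ is analytic at the horizon, the equation $(s^2+{\cal A}^\dagger)\tau=0$ has an ingoing solution
$$\tau=\phi+s\chi+s^2\tau_2+\cdots .$$
Let $\zeta$ be a smooth cutoff, equal to 1 for $\rho<-R-1$ and to 0 for $\rho>-R$. Put
$$T=\phi+s\chi+\zeta\,(\tau-\phi-s\chi).$$
Then $(s^2+{\cal A}^\dagger)T$ vanishes for $\rho<-R-1$, and equals $s^2(\phi+s\chi)$ for $\rho>-R$. In between it is $s^2N+O(s^3)$, where
$$N=\phi+{\cal A}^\dagger(\zeta\tau_2).$$

At the horizon, $\tau_{2,\rho}=\chi+o(1)$, because $\tau$ is $e^{s\rho}$ times a function analytic in $r$. Integration by parts therefore gives $\int N\cdot U^0d\rho=d$.

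Let $g=s\hat U$. For ${\rm Re}\,s>0$, Green's identity has no contribution from the horizon, and reads
$$\int T\cdot G\,d\rho=\int_{-\infty}^X\big[(s^2+{\cal A}^\dagger)T\big]\cdot g\,d\rho+\big[T_{,\rho}\cdot g-T\cdot g_{,\rho}+2ff'T_1g_3\big]_{\rho=X}.\tag{24}$$

On the left we use (19) in the form $\int\phi\cdot\hat S\,d\rho=s^2\hat\kappa-s\kappa(0)-\dot\kappa(0)$. The result is
$$\int T\cdot G\,d\rho=sP+s^2K'+O(s^3),\tag{25}$$
with $K'$ a constant. For $l=1$ with no static harmonic, $K'=K$.

On the right we insert (23). Let $U^S$ be the $U$ part of $h^S$. The following decay rates hold at infinity:

- $U^0=O(\rho^{-1})$, and $\chi$ is bounded with $\chi_{,\rho}=O(\rho^{-2+\epsilon})$.
- For $l=0$, $\phi=O(\rho^{-2})$ and $U^S={\rm const}+O(\rho^{-1+\epsilon})$.
- For $l=1$, $\phi=O(\rho^{-1})$ and $U^S=O(\rho^{-1+\epsilon})$.

The terms without $\chi$ therefore give
$$s^2\Big[c\,d+\int N\cdot U^Sd\rho+O\big(\eta\ln X\big)\Big].$$
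For the terms with $\chi$, let $b=\lim_{\rho\to\infty}\chi\cdot U^S$. The integral gives $s^2b\,(1-e^{-s(X-R)})$ and the boundary term gives $s^2b\,e^{-s(X-R)}$, each with an error $O(s^2\eta)$. Their sum is $s^2b+O(s^2\eta)$.

Absorbing the logarithm into $\epsilon$, we find
$$c\,\big[d+O(|s|^{1-\epsilon})\big]=P/s+K'-b'+O(|s|^{1-\epsilon}),\tag{26}$$
where $b'=b+\int N\cdot U^Sd\rho$ vanishes if $h^S=0$. Since $d\neq0$, on compact intervals of $\rho$ we have
$$\hat h=\frac{P}{d}\frac{h^0}{s^2}+O(|s|^{-1-\epsilon}).\tag{27}$$
If $P=0$, we have the sharper form
$$\hat h=\frac{h^S+c_0h^0}s+O(|s|^{-\epsilon}),\qquad c_0=\frac{K'-b'}d .\tag{28}$$

The odd dipole is the same computation, one order lower in $s$. Here $U=h_9$, the operator ${\cal A}$ is symmetric, and we take $\phi=U^0=x^2$. The source $S_9$ is a function of $r$ times $\dot r_p\,\delta(r-r_p)$, and so has no static part. Thus $h^S$ exists, we may take $U^S=0$, and the left side of (24) is $s$ times an analytic function.

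With $\tau=\phi+s\tau_1+\cdots$ and $T=\phi+\zeta(\tau-\phi)$, the leading term of $(s^2+{\cal A})T$ is $s{\cal A}(\zeta\tau_1)$. Its integral against $U^0$ is $(\phi\, U^0)_{r=2M}=1$. The right side of (24) is then $s[c+O(\eta)]$. So $c$ tends to a constant, with error $O(|s|^{1-\epsilon})$, and $\hat h$ again has the form (28).

### E. Return to the time domain

Suppose first that $l\geq2$, or that (28) holds. Near each point $s=-i\omega_n$, and near $s=0$, $\hat h$ is then a simple pole plus a remainder bounded by the distance to that point raised to the power $-\epsilon$. The residues are the $h_{(n)}$ and, for $l\le1$, $c_0h^0$. Elsewhere on the imaginary axis $\hat h$ is continuous.

*Circular orbit, smooth data.* Subtract from $h$ a term $e^{-t/M}(a_0+ta_1)$ with the same initial data. The resulting $F$ is $O(1/|s|)$, so the transform is $O(|s|^{-2})$ at large $|s|$. Subtract also $(1-e^{-t/M})(h^{\rm per}+c_0h^0)$, which removes the poles. The remaining transform is dominated by an integrable function, uniformly as ${\rm Re}\,s\to0$. We move the inversion contour to the imaginary axis, and the Riemann–Lebesgue lemma shows that the remainder tends to zero.

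*General case.* Periodicity of the orbit gives
$$\|\hat S\|_1\le C\,\big|1-e^{-(s+im\Omega)T_r}\big|^{-1}.$$
Subtract $e^{-t/M}h(0)$ from $h$. At large $|s|$ the transform is then $O\big((1+\|\hat S\|_1)/|s|\big)$, and $h_{(n)}=O(1/|n|)$.

Let $e$ be the field obtained by further subtracting $c_0h^0$ and the harmonics with $|n|\le n_0$. By Parseval's identity,
$$\sigma\int_0^\infty e^{-2\sigma t}|e|^2dt=\frac\sigma{2\pi}\int|\hat e(\sigma+i\omega)|^2d\omega .$$
On the right, each pole that has not been removed contributes $O(n^{-2})$, and everything else contributes $O(\sigma)$. Taking $\sigma=1/t$, the mean square of $e$ over $[0,t]$ has upper limit $O(1/n_0)$. The omitted harmonics of $h^{\rm per}$ obey the same bound. Letting $n_0\to\infty$ proves (a), (b) and (d).

For (c), subtract $(P/d)\,t\,h^0$ and work on the line ${\rm Re}\,s=1/t$. By (27), the neighborhood of $s=0$ contributes $O(t^\epsilon)$ to the inversion integral and $O(t^{2\epsilon})$ to the mean square. The other poles contribute $O(\ln t)$ and $O(1)$, respectively. This proves (22).

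## IV. APPLICATION: REMOVING THE MONOPOLE AND DIPOLE INSTABILITIES

### A. Growth rates for trivial data

The even dipole $h^0$ corresponds to the MP $h_{\alpha\beta}=-\mu\nabla_\alpha\nabla_\beta[(r-M)Y^{1m}]$. Let $\mathbf n$ be the radial unit vector. Displacing the black hole by $\boldsymbol\delta$ produces the MP $-2\nabla_\alpha\nabla_\beta[(r-M)\,\mathbf n\cdot\boldsymbol\delta]$.

With trivial data $P=-\dot\kappa(0)$. We sum (22) over $m$, using $\sum_mY^{1m}Y_p^{1m*}=3\,\mathbf n\cdot\mathbf n_p/4\pi$. This gives $\boldsymbol\delta=\mathbf V t$, with
$$\mathbf V=\frac{\mu{\cal E}}M\,\frac d{dt}\big[(r_p-M)\,\mathbf n_p\big]_{t=0}.\tag{29}$$
At first order in $\mu$, this is exact for every bound geodesic.

Two checks are available. In the weak field, (29) reduces to $\mu\mathbf v_p(0)/M$. That is the center-of-mass velocity of a system whose large body starts at rest. Also, (13) predicts growth only in $h_3$, $h_5$ and $h_6$, with $h_3=h_6$ at leading order. This is the pattern reported in Fig. 1 of [7].

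For the monopole on a circular orbit of radius $r_0$, Eqs. (14) and (15) give $\int\chi\cdot S\,d\rho=8\pi{\cal E}Y_p^*/(Mr_0f_0)$, where $f_0=f(r_0)$. Hence
$$h=\frac{8\sqrt\pi\,{\cal E}}{r_0-2M}\,t\,h^0+O(t^\epsilon).\tag{30}$$

### B. Initial data that remove the growth

Let $\beta(\rho)\geq0$ be a smooth bump function. Take
$$h_1=h_2=a_0\beta,\qquad h_{1,t}=h_{2,t}=a_1\beta\qquad(t=0),\tag{31}$$
with all other data zero. The first component of $\phi$ is positive, so $P=0$ fixes $a_1$ uniquely. Statement (d) then applies.

For a dipole with no static harmonic, $K=0$ fixes $a_0$ as well. With this choice the evolution converges to the frequency-domain solution itself, with neither a drift nor a displacement.

In a characteristic scheme the prescription is simpler. Let $r_0$ be the particle's initial radius and $\rho_0=\rho(r_0)$. Take the impulse $h_{1,t}=h_{2,t}=2C\,\delta(\rho-\rho_0)$. In the variables $(U,\Delta)$ it drives $h_1$ alone. No equation in (2) or (4) contains a first derivative of $h_1$, so the resulting jump propagates unchanged and the other fields stay continuous.

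The impulse is therefore equivalent to setting $h_1=h_2=C$ on BL's two initial null rays, with all other fields zero. The condition $P=0$ gives
$$C=\frac{8\pi{\cal E}r_0}M\,\frac d{dt}\big[(r_p-M)Y_p^*\big]_{t=0}\qquad(l=1),\tag{32}$$
$$C=\frac{r_0^2}4\Big[\dot\kappa(0)-\Big\langle\int\chi\cdot S\,d\rho\Big\rangle\Big]\qquad(l=0).\tag{33}$$
For a circular orbit, (33) is $C=-\sqrt\pi\,{\cal E}r_0/(Mf_0)$. These data are not smooth as Cauchy data, so (d) gives convergence in the root mean square.

The monopole limit is regular at the horizon, and the MP decays at infinity. Such a solution is known to perturb the mass of the black hole [5,8]. For a circular orbit, it differs from the Detweiler–Poisson solution [14] used by BL by a stationary vacuum solution.

## V. SUMMARY AND DISCUSSION OF FUTURE APPLICATIONS

The BL damping term makes the gauge violations obey the triangular system (9). That structure rules out constraint-violating modes, and leads to a description of the late-time behavior for all multipoles and all bound geodesics. The only growth occurs in the monopole and the even dipole, at the rate $P/d$. The data (31), or the constants (32) and (33), remove it exactly. No filter, auxiliary evolution or change of gauge is required, and the orbit may be eccentric.

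Our results concern the continuum equations, one multipole at a time, on bounded ranges of $\rho$. We have not obtained convergence rates, estimates uniform in $l$, or convergence of derivatives at the particle. Discretization errors may regenerate a small value of $P$. Equation (20) offers a way to monitor it, but we have not tested this numerically.

We also have no result for Kerr. There the equations for the shift components are not known to separate from the others, so a counterpart of (9) would need a new idea. The method of Sec. III suggests what else to look for: the stationary solutions of the adjoint equations, which would supply the analogue of $P$.

## APPENDIX: ESTIMATES FOR THE RADIAL EQUATIONS

Here $l$ is fixed, ${\cal N}$ is the number of fields of the given parity, and a prime on a field means $\partial_\rho$.

**1. The horizon.** Write each field as $f^{q}e^{s\rho}g(r)$, with $q=0$ for $U$, $q=2$ for $\Delta_2$, and $q=1$ for $\Delta_{4,8}$. Equations (2) and (4) become
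$$fg_{,rr}+[2s+(1+q)f']\,g_{,r}+O(f)\,g_{,r}+O(1)\,g=0,$$
with analytic coefficients. The Frobenius recursion divides by $n[2s+(n+q)/2M]$, for $n\ge1$. This does not vanish for ${\rm Re}\,s>-1/4M$. So each horizon value of $g$ determines one ingoing solution, which is analytic in $s$. The same holds for $s^2+{\cal A}^\dagger$.

**2. The far zone.** Use the fields $h_i$. At $M=0$, the Cartesian components of the MP obey the scalar wave equation. A constant change of basis therefore brings the system to the form
$$-h''+s^2h+\frac{J(J+1)}{\rho^2}h+O(\rho^{-2})h'+O(\rho^{-2})\,sh+O(\rho^{-3}\ln\rho)\,h=F,\tag{A1}$$
where $J$ is a diagonal matrix of nonnegative integers. For $l=1$, the fields $U$ contain only channels with $J\ge1$.

The coefficients are rational in $r$. For $s\neq0$, standard theory [15] gives ${\cal N}$ outgoing solutions, each equal to $e^{-s\rho}$ times an asymptotic series in $1/r$. For $s=0$, infinity is a regular singular point with exponents $-J$ and $J+1$. There are then ${\cal N}$ bounded solutions, each of the form ${\rm const}+O(\rho^{-1+\epsilon})$, and the constant lies in the $J=0$ channels. For $s$ on the imaginary axis, all these solutions satisfy
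$$h'+sh=O(\rho^{-2+\epsilon}).\tag{A2}$$

For ${\rm Re}\,s>0$, set
$$\varpi=\frac{\rho}{1+|s|\rho},\qquad \|h\|=\sup_{\rho\geq R}\big(|h|+\varpi|h'|\big).$$
The first three terms of (A1) have Riccati–Bessel solutions $I$ and $O$, with constant Wronskian, that obey
$$|I|+\varpi|I'|\lesssim|e^{s\rho}|\varpi^{J+1},\qquad \varpi|O'|\lesssim|O|\asymp|e^{-s\rho}|\varpi^{-J}.$$
The lower bound on $|O|$ holds because the Bessel polynomials have no zeros in the closed right half-plane.

Since $\varpi$ is increasing, the Dirichlet Green function on $[R,\infty)$ satisfies
$$|{\cal G}(\rho,\rho_1)|+\varpi(\rho)\,|\partial_\rho{\cal G}(\rho,\rho_1)|\lesssim\varpi(\rho_1).$$
Using $|s|\le1/\varpi$, the remaining terms of (A1) then define an operator of norm $O(R^{-1}\ln R)$, uniformly in $s$. For large $R$, a Neumann series gives a unique solution of finite norm for each value $h(R)$. It is holomorphic in $s$, and
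$$\|h\|\lesssim|h(R)|+\int_R^\infty\varpi|F|\,d\rho .\tag{A3}$$

Now let $s_0$ be imaginary or zero, let $\delta=s-s_0$, and let $h_{s_0}$ be an outgoing solution at $s_0$. Then
$${\cal P}(s)\big[e^{-\delta(\rho-R)}h_{s_0}\big]=e^{-\delta(\rho-R)}\,\delta\,\big[2(h_{s_0}'+s_0h_{s_0})+O(\rho^{-2})\big].$$
Let $h_s$ be the outgoing solution at $s$ with the same value at $R$. By (A2) and (A3),
$$\big\|h_s-e^{-\delta(\rho-R)}h_{s_0}\big\|\lesssim|\delta|\,|s|^{-\epsilon}\lesssim|\delta|^{1-\epsilon}.\tag{A4}$$
In particular, $h_{s_0}(R)=0$ forces $h_{s_0}=0$. So the outgoing solutions at $s_0$ are also parametrized by their values at $R$. The matrix $\Lambda(s)$ defined by $h'(R)=\Lambda(s)h(R)$ satisfies $\Lambda(s)=\Lambda(s_0)+O(|\delta|^{1-\epsilon})$.

**3. Matching.** For $\rho\le R$, write the solution as the sum of two parts. One is the particular solution that vanishes to the left of the source. The other is an ingoing solution with horizon value $a$. The condition $h'(R)=\Lambda h(R)$ is then a square linear system
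$${\sf M}(s)\,a={\sf b}(s).$$
Its coefficients are holomorphic for ${\rm Re}\,s>0$, and have the continuity (A4) on the axis. The matrix ${\sf M}(s)$ is singular exactly when an admissible vacuum solution exists. This proves facts 1 and 2 of Sec. III C.

For $l\le1$, the kernel of ${\sf M}(0)$ is spanned by the horizon value $a^0$ of $h^0$. Its range therefore has codimension one. For the source $G(s)$, write $a=a^S+c\,a^0+a^\perp$, where $a^S$ belongs to $h^S$ and $a^\perp$ lies in a fixed complement of $a^0$. Then
$${\sf M}(0)\,a^\perp=O\big(|s|^{1-\epsilon}(1+|c|+|a^\perp|)\big),$$
so $a^\perp=O(\eta)$. Together with (A4), this gives (23).

**4. High frequencies.** In the variables $(U,\Delta)$, each radial equation has the form
$$-(\partial_\rho+s)(\partial_\rho-s-\gamma_i)h_i+(Vh)_i+2ff'\delta_{i1}h_3'=F_i .$$
Here $\gamma_i$ is $0$, $f'$ or $2f'$, and the matrix $V$ is integrable in $\rho$ and independent of $s$. The first term has the Green function
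$$\int_{\max(\rho,\rho_1)}^\infty\exp\Big[-s(2\xi-\rho-\rho_1)-\int_\rho^\xi\gamma_i\,d\rho'\Big]d\xi .$$
Since $\gamma_i\geq0$, one integration by parts bounds this by $1/|s|$. For $h_3$ we have $\gamma_i=0$, and its $\rho$ derivative is bounded by $1/2$. Hence
$$\sup|h_3'|\lesssim\|F\|_1+\sup|h|,\qquad |s|\sup|h|\lesssim\|F\|_1+\sup|h|+\sup|h_3'| .$$
For large $|s|$ these give $\sup|h|\lesssim\|F\|_1/|s|$, which is fact 3.

They also show that bounded solutions are unique when ${\rm Re}\,s$ is large. There the admissible solution coincides with the Laplace transform of the evolution, and elsewhere it is the analytic continuation of that transform.
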